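# On the large-sample behavior of cardinality matching

Claude

*Autonomous unpublished manuscript*

**Abstract.** The paper derives the estimand and the limiting distribution of cardinality matching without replacement. With suitable balance constraints, the unadjusted difference in means is consistent for an explicit weighted treatment effect, and the usual matched-pair interval is valid with any number $d$ of covariates if the control response has more than $d/2$ derivatives. No regularity is required of the propensity score or the covariate distribution. If the propensity score is bounded below one-half, no treated unit is discarded in large samples. With a fixed list of constraints, the estimator is generally inconsistent.

## 1 Introduction

Cardinality matching selects the largest treated and control groups that satisfy a list of balance constraints, using each unit at most once (Zubizarreta et al., 2014). The selected units are then paired and analyzed as a matched sample. The method is attractive because the design ignores the outcomes and the analysis needs neither weights nor regression. It also leaves the choice of units to an integer program that may have many solutions. This raises three questions. How many units are kept? Which treatment effect is estimated? Are the usual confidence intervals valid?

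Existing theory for matching without replacement mostly concerns designs that minimize distances. Abadie and Imbens (2012) obtain asymptotic normality when the control pool grows much faster than the treated group. When the groups are of comparable size, Sävje (2022) shows that a local shortage of controls causes inconsistency. In the absence of such a shortage, Guo and Rothenhäusler (2023) justify unadjusted inference with one continuous covariate. Jin (2026) reaches three covariates, assuming a smooth density and propensity score, and shows that optimal matching on squared distances can fail with four or more.

Less is known about designs that target balance directly. Kallus (2020) gives convergence rates for kernel-based versions. The closest work is by Wang and Zubizarreta (2023), who prove normality and efficiency of matching for balance *with* replacement. Their conditions amount to a propensity score with more than $d$ derivatives. They suggest that the analysis extends to matching without replacement but do not carry out the extension. I am not aware of answers to the three questions in that case.

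This paper gives answers for an explicit list of $O(n)$ linear constraints. In one-to-one matching with propensity score $\pi$, the number of pairs divided by $n$ converges to $E\min\{\pi(X),1-\pi(X)\}$. The estimand is the effect weighted by $\min(\pi,1-\pi)$, which Li and Greene (2013) introduced as a weighting analogue of pair matching. The paired interval is valid in every dimension for the effect among the retained treated units. When $\pi$ is bounded below one-half, it is asymptotically exact for the population effect of the treated. These statements hold for every solution of the integer program, and also for a matching that can be computed in polynomial time. Normality thus carries over from matching with replacement, but efficiency does not.

The main difficulty is to show that large and very well balanced subsamples exist. Exact knowledge of the propensity score would not suffice, because random thinning leaves imbalances of order $n^{-1/2}$. Weighting methods remove these by adjusting real-valued weights (see Ben-Michael et al., 2021), whereas the weights here must be zero or one. I show that any fixed proportional surplus of units permits balance of order $(\log n)^3/n$ on all local polynomials at all scales simultaneously, whatever the covariate distribution.

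## 2 Illustration

Let $X$ be uniform on the unit interval and let $\pi(x)=x$. Suppose the only constraint is that the two groups have the same mean of $X$. In large samples, the biggest such groups consist of the treated units with $X<3/4$ and the controls with $X>1/4$. There are about $9n/32$ pairs, and the groups agree in both mean and variance. However, they do not have the same support. If both potential outcomes equal $(2X-1)^3$, the treatment has no effect and the estimator converges to $-1/20$.

Suppose instead that the groups must also be balanced in short intervals. Treated units are then the limiting group to the left of $1/2$, and controls are the limiting group to the right. At most about $n/4$ pairs can be formed. The results below show that this number is attained, even under constraints so tight that the bias is negligible relative to the standard error.

## 3 Preliminaries

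### 3.1 Notation and regularity conditions

The sample consists of $n$ independent draws of $\{X,W,Y(0),Y(1)\}$. The covariate $X$ takes values in $[0,1)^d$ for a fixed $d$, the treatment $W$ is binary, and the observed outcome is $Y=Y(W)$. The law of $X$ is arbitrary and may have discrete or singular parts. Write
$$
\pi(x)=\Pr(W=1\mid X=x),\quad \mu_w(x)=E\{Y(w)\mid X=x\},\quad \sigma_w^2(x)=\operatorname{var}\{Y(w)\mid X=x\}.
$$
Let $\tau(x)=\mu_1(x)-\mu_0(x)$, $p=\Pr(W=1)$, $N_1=\sum_iW_i$ and $\tau_{\rm ATT}=E\{\tau(X)\mid W=1\}$.

**Condition 1.** The population has the following properties.

- (i) Unconfoundedness: $\{Y(0),Y(1)\}$ is independent of $W$ given $X$.
- (ii) Partial overlap: $\Pr\{0<\pi(X)<1\}>0$.
- (iii) Finite variance: $E\{Y(0)^2+Y(1)^2\}<\infty$.

Fix the number $M\ge1$ of controls per treated unit, and put $Z_i=W_i-(1-W_i)/M$. For $a\in[0,1]^n$, define the size and the imbalance in a function $f$ by
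$$
N(a)=\sum_{i=1}^n a_iW_i,\qquad I_a(f)=\sum_{i=1}^n a_iZ_if(X_i).
$$
Call $a$ a *fractional matching* if $I_a(1)=0$, and a *matching* if also $a\in\{0,1\}^n$. A matching selects $N(a)$ treated units and $MN(a)$ distinct controls. It is *$\delta$-balanced* on a list of functions $\mathcal B$ if
$$
|I_a(b)|\le\delta N(a)\qquad\text{for all }b\in\mathcal B.
$$
Cardinality matching returns a $\delta$-balanced matching of maximum size. I write $N$ and $I$ for the size and imbalance of the chosen matching.

The selected units are arranged into $N$ sets, each with one treated unit and $M$ controls, so as to minimize the total Euclidean distance between treated units and their controls. Ties are resolved using only covariates and treatments. Let $D_i$ be the outcome of selected treated unit $i$ minus the mean outcome of its controls. The point and variance estimators are
$$
\hat\tau=\frac1N\sum_i D_i=\frac1N\sum_{i=1}^n a_iZ_iY_i,\qquad S^2=\frac1N\sum_i(D_i-\hat\tau)^2 .
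$$
Both are set to zero if $N=0$.

### 3.2 Balance and bias

Let $\tau_{\rm S}=N^{-1}\sum_ia_iW_i\tau(X_i)$ be the average effect among the selected treated units, and let $\varepsilon_i=Y_i-\mu_{W_i}(X_i)$. Then
$$
\hat\tau=\tau_{\rm S}+\frac{I(\mu_0)}{N}+\frac1N\sum_{i=1}^n a_iZ_i\varepsilon_i. \tag{1}
$$
The first term determines the estimand, the second is the conditional bias, and the third is noise.

The limit of the first term involves the weight
$$
\omega(x)=\min\Big\{\pi(x),\frac{1-\pi(x)}M\Big\},\qquad \rho=E\,\omega(X).
$$
Condition 1 gives $\rho>0$. Write $E_\omega\varphi=E\{\omega(X)\varphi(X)\}/\rho$, and define
$$
\tau_\omega=E_\omega\tau,\qquad v=E_\omega(\sigma_1^2+\sigma_0^2/M),\qquad v_\tau=E_\omega(\tau-\tau_\omega)^2 .
$$

### 3.3 Balancing local polynomials

Let $r=\lfloor d/2\rfloor$ and $J=\lceil(\log_2n)/d\rceil$. For each level $j=0,\dots,J$, divide $[0,1)^d$ into half-open cubes of side $2^{-j}$. For a cube $Q$ of level $j$ with lower corner $x_Q$, and a multi-index $\nu$ with $|\nu|\le r$, let
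$$
b_{Q,\nu}(x)=\{2^j(x-x_Q)\}^\nu\,1(x\in Q).
$$
Let $\mathcal B_n$ be the list of these functions. They take values in $[0,1]$, and there are $k=\binom{r+d}{d}$ of them per cube. The list has $O(n)$ members and includes the constant function. The tolerance is $\delta_n=(\log n)^4/n$.

**Condition 2 (Design).** The matching is a function of $(X_i,W_i)_{i\le n}$. With probability tending to one, it is $\delta_n$-balanced on $\mathcal B_n$, and no $(\delta_n/2)$-balanced matching is larger.

Every solution of the cardinality matching program with tolerance $\delta_n$ qualifies, however ties are broken, as long as the outcomes are not used. The factor of one-half also admits the polynomial-time procedure in Section S1.

For $s>0$ and $q=\lceil s\rceil-1$, let $\|f\|_s$ be the Hölder norm. It is the smallest common bound on the partial derivatives of order at most $q$ and on the $(s-q)$-Hölder constants of those of order $q$.

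**Lemma 1.** *Let $0<s\le r+1$.*

*(a) Every nonempty matching that is $\delta_n$-balanced on $\mathcal B_n$ satisfies*
$$
\sup_{\|f\|_s\le1}|I(f)|/N\le C(\log n)^5n^{-s/d},
$$
*where $C$ depends only on $d$ and $s$.*

*(b) Suppose $X$ has a bounded density, and let $\kappa\in(0,1)$. There is a $c>0$ such that, with probability at least $1-\kappa$, the supremum is at least $cn^{-s/d}$ for every matching with $N\ge\kappa n$.*

The bias is therefore uniformly negligible on the root-$n$ scale when $s>d/2$. By part (b), no choice of constraints can lower this threshold while keeping a fixed fraction of the sample.

**Condition 3 (Smoothness).** $\|\mu_0\|_s<\infty$ for some $s>d/2$.

The design does not depend on $s$, and no smoothness is required of $\mu_1$.

## 4 Limit of the cardinality matching estimator

Lemma 1 is of no use unless the constraints can be met by a large matching. The next lemma shows that they can. In it, $u_i$ is an amount of weight that must be matched, and $v_i$ is an amount that is available for matching.

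**Lemma 2.** *Let $(X_i,u_i,v_i)$ be independent and identically distributed, with $u_i,v_i\in[0,1]$. Suppose that, for some $\eta\in(0,1)$,*
$$
E(u_i\mid X_i)\le(1-\eta)E(v_i\mid X_i).
$$
*With probability tending to one, there are weights $w_i\in[0,v_i]$ such that*
$$
\sum_iw_i=\sum_iu_i\qquad\text{and}\qquad\max_{b\in\mathcal B_n}\Big|\sum_i(u_i-w_i)b(X_i)\Big|\le C(\log n)^3,
$$
*where $C$ depends only on $d$ and $\eta$.*

By duality, it is enough to consider one combination $f$ of the balance functions at a time. The best reply to $f$ uses all available weight above some threshold of $f$ and none below. A large imbalance therefore requires an upper level set of $f$ in which demand exceeds supply. Because of the surplus, the excess in any fixed set has an exponential tail that does not depend on the size of the set. This is why no factor of $\sqrt n$ appears.

Negative drift is used in a similar way in the offset processes of Liang et al. (2015). That a surplus improves the rate of distance-based matching was shown by del Barrio and Matrán (2013).

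The weights can be rounded at a constant cost. The proof applies the linear-algebraic rounding of Beck and Fiala (1981) one cube at a time.

**Lemma 3.** *For every fractional matching $a$ with $N(a)>0$, there is a matching $a'$ with $N(a')=\lfloor N(a)\rfloor$ and*
$$
|I_{a'}(b)|\le\frac{N(a')}{N(a)}|I_a(b)|+2k\qquad\text{for all }b\in\mathcal B_n.
$$

Lemma 2 can be applied separately in the region where treated units are the limiting group and in the region where controls are. These regions are unknown and may be irregular, but they are used only to establish existence. The result is a lower bound on $N$ that agrees with the upper bound imposed by local shortages. It follows that almost every unit in the limiting group is selected.

**Proposition 1.** *Under Conditions 1 and 2, the following hold.*

*(a) $N/n\to\rho$ in probability.*

*(b) For every $\varphi$ with $E|\varphi(X)|<\infty$, the averages of $\varphi(X_i)$ over the selected treated units and over the selected controls both converge in probability to $E_\omega\varphi$.*

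*(c) $\hat\tau\to\tau_\omega$ in probability.*

*(d) If $\operatorname{ess\,sup}\pi(X)<1/(M+1)$, then $\Pr(N=N_1)\to1$ and $\tau_\omega=\tau_{\rm ATT}$.*

The proposition assumes no continuity of any function. Matching without replacement helps here: since no unit is reused, a set of small probability cannot receive much weight.

**Proposition 2.** *Under Conditions 1, 2 and 3,*
$$
\sqrt N(\hat\tau-\tau_{\rm S})\Rightarrow\mathcal N(0,v),\qquad S^2\to v+v_\tau\ \text{ in probability}.
$$
*If also $\operatorname{ess\,sup}\pi(X)<1/(M+1)$, then*
$$
\sqrt N(\hat\tau-\tau_{\rm ATT})\Rightarrow\mathcal N(0,v+v_\tau).
$$

These are the limits that exact matching would give. Slutsky's lemma turns them into a statement about the conventional interval.

**Corollary 1.** *Suppose that Conditions 1, 2 and 3 hold and that $v>0$. The interval $\hat\tau\pm z_{1-\alpha/2}S/\sqrt N$ covers $\tau_{\rm S}$ with limiting probability at least $1-\alpha$. If $\operatorname{ess\,sup}\pi(X)<1/(M+1)$, it covers $\tau_{\rm ATT}$ with limiting probability exactly $1-\alpha$.*

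## 5 Fixed balance constraints

Applications often balance only a few moments. To describe this practice, let $\mathcal B$ be a fixed finite list of bounded functions, and let $\mathcal G$ be the span of $\mathcal B$ and the constants. In this section, the tolerance is any sequence with $\delta_n\to0$ and $n\delta_n\to\infty$. An *optimal* matching is a largest matching that is $\delta_n$-balanced on $\mathcal B$, chosen as a function of $(X_i,W_i)_{i\le n}$.

**Condition 4.** $0<\pi(X)<1$ almost surely, and $g(X)$ has no atoms for any nonconstant $g\in\mathcal G$.

Tarr and Imai (2021) relate the largest balanced subset to support vector machines. The corresponding hinge loss here is
$$
H(g)=E\big[\pi(X)\{1-g(X)\}_++\{1-\pi(X)\}\,g(X)_+/M\big].
$$
It has a minimizer $g^*$ in $\mathcal G$, as shown in the supplement. Let $V=H(g^*)$.

**Proposition 3.** *Suppose that Conditions 1 and 4 hold.*

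*(a) If $V<\min\{p,(1-p)/M\}$, then every sequence of optimal matchings satisfies, in probability, $N/n\to V$ and*
$$
\hat\tau-\tau_{\rm S}\to E\{\mu_0(X)\mid W=1,\,g^*(X)<1\}-E\{\mu_0(X)\mid W=0,\,g^*(X)>0\}.
$$
*Moreover, $\Pr\{g^*(X)>1\}>0$.*

*(b) Suppose that $\pi(X)$ lies in a compact subinterval of $(0,1/(M+1))$. Then $\hat\tau$ is consistent for $\tau_{\rm ATT}$ along every sequence of optimal matchings if and only if $\mu_0$ agrees almost surely with a member of $\mathcal G$.*

Part (a) is the case in which units from both groups must be discarded. Asymptotically, the method then trims one tail of each group and makes no other adjustment. The region $g^*>1$ keeps its controls and loses its treated units. Hence the bias is nonzero whenever $\mu_0$ is positive on this region and zero elsewhere, however simple the propensity score is. In the illustration, $g^*(x)=2x-1/2$.

In part (b), controls are plentiful. The bias then depends on which solution the software happens to return.

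## 6 Discussion

The dimension limit found for distance-based matching is not a limit on matching without replacement. A design that ignores the outcomes and gives all selected controls the same weight can support unadjusted inference in any fixed dimension. For this to happen, the constraints must become richer as the sample grows, unless the control response is known to lie in their span.

Some smoothness is unavoidable. Lemma 1 shows this for the worst-case bias of any large matching. In the closely related missing-data model, Robins et al. (2009) show that root-$n$ estimation by any method requires the smoothness orders of the propensity score and the response to sum to at least $d/2$. Since nothing is assumed about the propensity score here, the response must carry the whole requirement.

The results have two limitations. First, when treated units must be discarded, the interval concerns $\tau_{\rm S}$. This quantity converges to $\tau_\omega$, but I do not claim that it does so at the root-$n$ rate. Second, the logarithmic factors have not been optimized, and the constants grow with $d$. The stated tolerance is an asymptotic device rather than a recommendation for a particular sample size. Section S1 describes a choice that needs no tuning when controls are plentiful.

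---

# Supplement

## S1 Additional remarks

**Computation.** Use linear programming to find a largest fractional matching with $|I_a(b)|\le\delta_nN(a)/2$ for all $b\in\mathcal B_n$. Then apply Lemma 3, whose proof uses polynomially many arithmetic operations. The result is at least as large as every $(\delta_n/2)$-balanced matching. It is $\delta_n$-balanced whenever its size is at least $4k/\delta_n$. By Lemma S2 below, this happens with probability tending to one, so Condition 2 holds.

**Choice of tolerance.** Suppose that $\operatorname{ess\,sup}\pi(X)<1/(M+1)$. Keep all treated units and choose the controls to minimize $\max_{b\in\mathcal B_n}|I(b)|$. By Lemma S2, this matching satisfies Condition 2, and no tolerance needs to be specified.

**Choice of ratio and efficiency.** One may take $M$ to be the largest ratio at which all treated units can be kept in a $\delta_n$-balanced matching. Let $m^*=\operatorname{ess\,inf}\{1-\pi(X)\}/\pi(X)$, and suppose that $m^*>1$ is not an integer.

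For $M<m^*$, Proposition 1(d) applies. For $M>m^*$, we have $\rho<p$, so treated units must be discarded by Proposition 1(a). Only boundedly many ratios are in contention, because $M\le n/N_1$. The chosen ratio thus equals $\lfloor m^*\rfloor$ with probability tending to one, and Proposition 2 applies with this value.

On the $\sqrt{N_1}$ scale, the efficiency bound of Hahn (1998) for $\tau_{\rm ATT}$ is
$$
E\Big\{\sigma_1^2(X)+\frac{\pi(X)}{1-\pi(X)}\sigma_0^2(X)\,\Big|\,W=1\Big\}+v_\tau .
$$
The variance in Proposition 2 exceeds the bound by
$$
E\Big[\Big\{\frac1M-\frac{\pi(X)}{1-\pi(X)}\Big\}\sigma_0^2(X)\,\Big|\,W=1\Big].
$$
This is positive unless $\sigma_0^2$ vanishes among the treated.

## S2 Proofs of lemmas

Throughout, $n\ge3$, and $C$ denotes a constant that does not depend on $n$.

### S2.1 Proof of Lemma 1

(a) Let $\|f\|_s\le1$. On each cube $Q$ of level $j$, let $f_j$ be the Taylor polynomial of $f$ at $x_Q$ of degree $\lceil s\rceil-1\le r$. Then $\|f-f_j\|_\infty\le C2^{-js}$.

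Put $f_{-1}=0$. On a cube $Q$ of level $j$, the difference $f_j-f_{j-1}$ is a polynomial of degree at most $r$ that is bounded by $C2^{-js}$. All norms on such polynomials on the unit cube are equivalent, so its coefficients on the functions $b_{Q,\nu}$ are also bounded by $C2^{-js}$. There are $k2^{jd}$ functions at level $j$, which gives
$$
|I(f_j-f_{j-1})|\le C2^{j(d-s)}\delta_nN.
$$
Since $\sum_ia_i|Z_i|=2N$, we also have $|I(f-f_J)|\le C2^{-Js}N$. Sum over $j$, using $n\le2^{Jd}\le2^dn$ and $s\le r+1\le d$, to get
$$
|I(f)|/N\le C(J+1)\delta_nn^{1-s/d}+Cn^{-s/d}\le C(\log n)^5n^{-s/d}.
$$

(b) Let $h=\epsilon n^{-1/d}$ with $\epsilon\le1$. Call a unit crowded if another unit is within distance $2h$. The expected number of crowded units is at most $C\epsilon^dn$. For small $\epsilon$, Markov's inequality shows that at most $\kappa n/2$ units are crowded with probability at least $1-\kappa$. On this event, a matching with $N\ge\kappa n$ selects at least $N/2$ uncrowded treated units.

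Let $\chi$ be a smooth function supported in the unit ball with $\chi(0)=1$. Put $f(x)=c_0h^s\sum_i\chi\{(x-X_i)/h\}$, where the sum is over these units. The supports are disjoint, so the derivatives of each order $j\le\lceil s\rceil$ are bounded by $Cc_0h^{s-j}$. Hence $\|f\|_s\le1$ for a small constant $c_0$. The function vanishes at every control, so $I(f)/N\ge c_0h^s/2$. ∎

### S2.2 Proof of Lemma 2

*Step 1: Reduction to a threshold.* Let
$$
\mathcal W=\Big\{w:0\le w_i\le v_i,\ \sum_iw_i=\sum_iu_i\Big\}.
$$
If $Ev_1=0$, all $u_i$ vanish and there is nothing to prove. Otherwise $Eu_1<Ev_1$, so $\mathcal W$ is nonempty with probability tending to one. Work on this event.

Let $\mathcal F$ consist of the functions $\sum_{b\in\mathcal B_n}\beta_bb$ with $\sum_b|\beta_b|\le1$. They take values in $[-1,1]$. By the minimax theorem,
$$
\min_{w\in\mathcal W}\max_{b\in\mathcal B_n}\Big|\sum_i(u_i-w_i)b(X_i)\Big|=\max_{f\in\mathcal F}\min_{w\in\mathcal W}\sum_i(u_i-w_i)f(X_i).
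$$
Fix $f$ and take a minimizing $w$. There are no indices $i,j$ with $f(X_i)>f(X_j)$, $w_i<v_i$ and $w_j>0$, since moving weight from $j$ to $i$ would lower the sum. Thus, for some $c\in[-1,1]$, we have $w_i=v_i$ where $f(X_i)>c$ and $w_i=0$ where $f(X_i)<c$.

Put $h=f-c$. Because $\sum_iw_i=\sum_iu_i$,
$$
\sum_i(u_i-w_i)f(X_i)=\sum_iu_ih(X_i)-\sum_iv_ih(X_i)_+\le\sum_i(u_i-v_i)h(X_i)_+. \tag{S1}
$$
It remains to bound the right side uniformly over $\mathcal H=\{f-c:f\in\mathcal F,\ |c|\le1\}$.

*Step 2: Finite approximations.* At any point, at most $m=k(J+1)$ members of $\mathcal B_n$ are nonzero. Given $\epsilon>0$, round $c$ and each $\beta_b$ toward zero to a multiple of $\gamma=\epsilon/(m+1)$. This changes $h$ by at most $\epsilon$ at every point.

The rounded function is $\gamma$ times a sum of at most $2/\gamma$ terms of the form $\pm b$, with repetition allowed. There are at most $(2|\mathcal B_n|+1)^{2/\gamma}$ such sums. Hence $\mathcal H$ has a deterministic uniform $\epsilon$-net $\mathcal H_\epsilon$ with
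$$
\log|\mathcal H_\epsilon|\le C(\log n)^2/\epsilon. \tag{S2}
$$

*Step 3: Level sets.* Let $\theta=\eta/8$ and $t_\ell=(1+\theta)^\ell/n$ for $\ell\ge0$. Let $L$ be the first index with $t_L>2$, so that $L\le C\log n$. For $1\le\ell\le L$, put $\Delta_\ell=t_\ell-t_{\ell-1}$. Let $\mathcal E_\ell$ be the family of sets
$$
\{x:\tilde h(x)\ge(t_{\ell-1}+t_\ell)/2\},\qquad\tilde h\in\mathcal H_{\Delta_\ell/3}.
$$
For each $h\in\mathcal H$ and each $\ell$, the net provides a set $E_\ell\in\mathcal E_\ell$ with
$$
\{h\ge t_\ell\}\subseteq E_\ell\subseteq\{h>t_{\ell-1}\}.
$$
Put $\psi=\sum_{\ell=1}^L\Delta_\ell1_{E_\ell}$. Where $h<t_0$, we have $\psi=0$. Where $t_j\le h<t_{j+1}$, we have $t_j-t_0\le\psi\le t_{j+1}-t_0$. In both cases,
$$
\psi/(1+\theta)\le h_+\le(1+\theta)(\psi+1/n).
$$
With $\xi_i=(1+\theta)u_i-v_i/(1+\theta)$, it follows that
$$
\sum_i(u_i-v_i)h(X_i)_+\le2+\sum_{\ell=1}^L\Delta_\ell\max_{E\in\mathcal E_\ell}\sum_i\xi_i1_E(X_i). \tag{S3}
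$$

*Step 4: The excess in a fixed set.* The choice of $\theta$ gives $(1+\theta)^2(1-\eta)\le1-\eta/2$ and $\xi_i^2\le2u_i+v_i$. Therefore,
$$
E(\xi_i\mid X_i)\le-\frac\eta3E(v_i\mid X_i),\qquad E(\xi_i^2\mid X_i)\le3E(v_i\mid X_i).
$$
Let $\lambda=\eta/9$, so that $|\lambda\xi_i|\le1$. The inequality $e^y\le1+y+y^2$ for $|y|\le1$ yields $E(e^{\lambda\xi_i}\mid X_i)\le1$. By independence and Markov's inequality, every deterministic set $E$ satisfies
$$
\Pr\Big\{\sum_i\xi_i1_E(X_i)>z\Big\}\le e^{-\lambda z}.
$$
Take a union bound over the sets and the levels. With probability at least $1-L/n$, each maximum in (S3) is at most $(\log|\mathcal E_\ell|+\log n)/\lambda$.

By (S2), $\Delta_\ell\log|\mathcal E_\ell|\le C(\log n)^2$. Also, $\sum_\ell\Delta_\ell\le3$. The right side of (S3) is thus at most $CL(\log n)^2\le C(\log n)^3$. Together with (S1), this proves the lemma. ∎

### S2.3 Proof of Lemma 3

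Multiply $a$ by $\lfloor N(a)\rfloor/N(a)$. The treated weights now sum to $\lfloor N(a)\rfloor$, and the control weights sum to $M$ times this integer. Round each of the two groups separately as follows.

Visit the cubes level by level, from $J$ down to $0$. Suppose the current cube contains more than $k$ units with fractional weights. Then some nonzero vector supported on these units is orthogonal to the evaluations of every polynomial of degree at most $r$. Move the weights along this vector until one of them reaches zero or one. Repeat until at most $k$ fractional weights remain in the cube. A weight that has become integral is never changed again.

The total weight is preserved at each step. After level $0$, at most $k$ weights are fractional, and their sum is an integer. Round them in any way that preserves this sum.

Now consider $b_{Q,\nu}$, where $Q$ has level $j$. A step at level $j$ or finer takes place in a cube that is either inside $Q$ or disjoint from it. On that cube, $b_{Q,\nu}$ is a polynomial of degree at most $r$, so its weighted sum is unchanged. Once level $j$ is finished, at most $k$ weights in $Q$ can still change. The weighted sum therefore changes by at most $k$ in each group, and the imbalance changes by at most $k+k/M\le2k$. ∎

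## S3 Proof of Proposition 1

### S3.1 Overview and auxiliary lemmas

Lemma S1 shows that a negligible number of units makes a negligible contribution to any average. Lemma S2 gives the lower bound on the size. Lemma S3 extends balance to all integrable functions, which gives the corresponding upper bound. Let
$$
A=\{x:M\pi(x)\le1-\pi(x)\}
$$
be the region where treated units are the limiting group.

**Lemma S1.** *Let $U_i$ be identically distributed and integrable. If $c_i\in[0,1]$ are random variables with $\sum_ic_i=o_p(n)$, then $\sum_ic_i|U_i|=o_p(n)$.*

*Proof.* For each $t>0$, the sum is at most $t\sum_ic_i+\sum_i|U_i|1(|U_i|>t)$. Divide by $n$, apply Markov's inequality to the last term, and let first $n$ and then $t$ grow. ∎

**Lemma S2.** *Under Condition 1, for each $\eta\in(0,1/2)$, a matching that is $(\delta_n/2)$-balanced on $\mathcal B_n$ and has size at least $(1-2\eta)\rho n$ exists with probability tending to one. If $\operatorname{ess\,sup}\pi(X)<1/(M+1)$, the size can be taken to be $N_1$.*

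*Proof.* By the definition of $A$, Lemma 2 applies to both of the pairs
$$
u_i=(1-\eta)W_i1_A(X_i),\qquad v_i=(1-W_i)1_A(X_i)/M,
$$
$$
u_i'=(1-\eta)(1-W_i)1_{A^c}(X_i)/M,\qquad v_i'=W_i1_{A^c}(X_i).
$$
Let $w$ and $w'$ be the resulting weights. Set $a_i=1-\eta$ for treated units in $A$ and for controls in $A^c$. Set $a_i=Mw_i$ for controls in $A$, and $a_i=w_i'$ for treated units in $A^c$. Then $a\in[0,1]^n$ and
$$
I_a(f)=\sum_i(u_i-w_i)f(X_i)-\sum_i(u_i'-w_i')f(X_i).
$$
Hence $a$ is a fractional matching with $\max_b|I_a(b)|\le C(\log n)^3$. Its size satisfies
$$
N(a)/n=n^{-1}\sum_i(u_i+u_i')\to(1-\eta)\rho.
$$
Apply Lemma 3. The imbalances remain $O\{(\log n)^3\}$, whereas $\delta_n$ times the size is of order $(\log n)^4$. This proves the first claim.

Under the additional assumption, $\pi\le(1-\eta')(1-\pi)/M$ almost surely for some $\eta'>0$. Apply Lemma 2 with $u_i=W_i$ and $v_i=(1-W_i)/M$. The fractional matching now has the integer size $N_1$, which Lemma 3 preserves. Since $N_1/n\to p>0$, the same comparison of imbalances applies. ∎

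**Lemma S3.** *Under Condition 2, $I(\varphi)=o_p(n)$ whenever $E|\varphi(X)|<\infty$.*

*Proof.* The dyadic cubes generate the Borel sets. For each $\epsilon>0$, there is thus a function $\varphi'$, constant on the cubes of some fixed level, with $E|\varphi(X)-\varphi'(X)|\le\epsilon$. Balance gives $|I(\varphi')|\le C\delta_nn=o(n)$ with probability tending to one. Because $|a_iZ_i|\le1$,
$$
|I(\varphi-\varphi')|\le\sum_i|\varphi(X_i)-\varphi'(X_i)|.
$$
The right side has expectation at most $\epsilon n$, and $\epsilon$ is arbitrary. ∎

### S3.2 Main proof

Let $K_i=W_i1_A(X_i)+(1-W_i)1_{A^c}(X_i)/M$, so that $E(K_i\mid X_i)=\omega(X_i)$. For integrable $\varphi$,
$$
\sum_ia_iW_i\varphi(X_i)=\sum_iK_i\varphi(X_i)-\sum_i(1-a_i)K_i\varphi(X_i)+I(\varphi1_{A^c}). \tag{S4}
$$
Take $\varphi=1$. The law of large numbers and Lemma S3 give
$$
N=\rho n-\sum_i(1-a_i)K_i+o_p(n).
$$
Lemma S2 and Condition 2 give $N\ge\rho n-o_p(n)$. Since the sum in the last display is nonnegative, it is $o_p(n)$. This proves (a).

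By Lemma S1, the middle term on the right of (S4) is now $o_p(n)$ for every integrable $\varphi$. Dividing by $N$ proves (b) for the treated units. The control average differs from the treated average by $I(\varphi)/N=o_p(1)$, which completes (b).

In (1), the first term converges to $\tau_\omega$ and the second to zero. Given all covariates and treatments, the matching is fixed and the $\varepsilon_i$ are independent with mean zero. Therefore,
$$
E\Big(\sum_ia_iZ_i\varepsilon_i\Big)^2\le nE\varepsilon_1^2, \tag{S5}
$$
so the third term vanishes. This proves (c).

Finally, the first claim in (d) follows from Lemma S2 and Condition 2. The second holds because $\omega=\pi$ almost surely in that case. ∎

## S4 Proof of Proposition 2

Let $\mathcal D_n$ be the $\sigma$-field generated by the covariates and treatments.

### S4.1 Limiting distribution

A finite Hölder norm on the cube implies finite norms of all lower orders, so we may assume that $d/2<s\le r+1$. Lemma 1 then gives $I(\mu_0)/\sqrt N=o_p(1)$. By (1),
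$$
\sqrt N(\hat\tau-\tau_{\rm S})=T_n+o_p(1),\qquad T_n=N^{-1/2}\sum_ia_iZ_i\varepsilon_i.
$$
Given $\mathcal D_n$, the summands are independent and centered. By Proposition 1(b),
$$
\operatorname{var}(T_n\mid\mathcal D_n)=\frac1N\sum_ia_i\Big\{W_i\sigma_1^2(X_i)+\frac{1-W_i}{M^2}\sigma_0^2(X_i)\Big\}\to v
$$
in probability. On the event $N\ge\rho n/2$, the conditional Lindeberg sum at level $\epsilon$ is at most
$$
\frac2{\rho n}\sum_{i=1}^nE\big\{\varepsilon_i^21(\varepsilon_i^2>\epsilon^2\rho n/2)\mid\mathcal D_n\big\}.
$$
The expectation of this bound tends to zero. The Lindeberg–Feller theorem, applied along almost surely convergent subsequences, gives
$$
E(e^{\mathrm itT_n}\mid\mathcal D_n)\to e^{-vt^2/2}\quad\text{in probability, for each }t. \tag{S6}
$$
This proves the first limit.

Suppose now that $\operatorname{ess\,sup}\pi(X)<1/(M+1)$. With probability tending to one, all treated units are selected, and then
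$$
T_n':=\sqrt N(\tau_{\rm S}-\tau_{\rm ATT})=N_1^{-1/2}\sum_iW_i\{\tau(X_i)-\tau_{\rm ATT}\}.
$$
The ordinary central limit theorem gives $T_n'\Rightarrow\mathcal N(0,v_\tau)$. Since $T_n'$ is $\mathcal D_n$-measurable, (S6) and bounded convergence give $Ee^{\mathrm it(T_n+T_n')}\to e^{-(v+v_\tau)t^2/2}$.

### S4.2 Variance estimator

First consider the distances within the matched sets. Fix a level $j$. If a cube of this level contains $t$ selected treated units, balance implies that it contains at least $M(t-\delta_nN)$ selected controls. At least $t-\delta_nN-1$ complete sets can then be formed inside the cube.

Group the units left over from all cubes arbitrarily. This shows that the minimal total distance, divided by $N$, is at most
$$
M\sqrt d\,\{2^{-j}+2^{jd}(\delta_n+1/N)\}.
$$
Letting first $n$ and then $j$ grow shows that the average distance is $o_p(1)$.

For a selected treated unit $i$, let $\mathcal C_i$ be its set of controls. Write $D_i=\tau(X_i)+\zeta_i+B_i$, where
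$$
\zeta_i=\varepsilon_i-\frac1M\sum_{j\in\mathcal C_i}\varepsilon_j,\qquad B_i=\mu_0(X_i)-\frac1M\sum_{j\in\mathcal C_i}\mu_0(X_j).
$$
The function $\mu_0$ is bounded and uniformly continuous, so $N^{-1}\sum_iB_i^2=o_p(1)$.

Let $G_i=\{\tau(X_i)+\zeta_i\}^2$. The matched sets are disjoint, so the $G_i$ are independent given $\mathcal D_n$. By Proposition 1(b),
$$
\frac1N\sum_iE(G_i\mid\mathcal D_n)\to E_\omega\tau^2+v
$$
in probability.

To pass from the conditional means to the $G_i$ themselves, put $U_j=\tau(X_j)^2+\varepsilon_j^2$. These variables are identically distributed and integrable, and $G_i\le C\max_{j\in\{i\}\cup\mathcal C_i}U_j$. By disjointness,
$$
\frac1nE\sum_iG_i1(G_i>t)\le CE\{U_11(CU_1>t)\}.
$$
The right side tends to zero as $t$ grows and does not depend on $n$. For fixed $t$, the average of the truncated variables $G_i1(G_i\le t)$ has conditional variance at most $t^2/N$. Markov's and Chebyshev's inequalities now give $N^{-1}\sum_iG_i\to E_\omega\tau^2+v$ in probability.

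By the Cauchy–Schwarz inequality, $N^{-1}\sum_iD_i^2$ has the same limit. Subtracting $\hat\tau^2\to\tau_\omega^2$ gives $S^2\to v+v_\tau$. ∎

## S5 Proof of Proposition 3

Under Condition 4, $g\mapsto E\{\omega(X)|g(X)|\}$ is a norm on the finite-dimensional space $\mathcal G$. Because $(1-g)_++g_+\ge\max(1,|g|)$, the convex function $H$ is bounded below both by this norm and by $\rho$. Hence a minimizer $g^*$ exists, and $V\ge\rho>0$.

### S5.1 Part (a)

*Lower bound on the size.* By linear programming duality, the largest size of a fractional matching with $I_a(g)=0$ for all $g\in\mathcal G$ is $n\min_gH_n(g)$, where
$$
H_n(g)=\frac1n\sum_i\{W_i-Z_ig(X_i)\}_+.
$$
Almost surely, the convex functions $H_n$ converge to $H$ on a countable dense set, and hence uniformly on compact sets. Since $H$ is coercive, $\min_gH_n(g)\to V$.

An optimal vertex of the linear program has at most $\dim\mathcal G$ fractional entries. Set these to zero, and remove a bounded number of further units to restore the ratio of one to $M$. The resulting matching has size $nV+o_p(n)$ and bounded imbalances. It is $\delta_n$-balanced with probability tending to one, because $n\delta_n\to\infty$. Every optimal matching therefore has $N\ge nV-o_p(n)$.

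*Identification of the selected units.* Put $R_i=W_i-Z_ig^*(X_i)$ and $a_i^*=1(R_i>0)$. Thus $a^*$ selects the treated units with $g^*<1$ and the controls with $g^*>0$. For an optimal matching,
$$
N=\sum_ia_iR_i+I(g^*)=\sum_i(R_i)_+-\sum_i|R_i|\,|a_i-a_i^*|+O(n\delta_n).
$$
The first sum on the right is $nV+o_p(n)$. Comparing with the lower bound gives $N/n\to V$ and $\sum_i|R_i|\,|a_i-a_i^*|=o_p(n)$.

Every constant $c$ has $H(c)\ge\min\{p,(1-p)/M\}>V$, so $g^*$ is not constant. Condition 4 then gives $\Pr(R_1=0)=0$. For each $\epsilon>0$,
$$
\sum_i|a_i-a_i^*|\le\frac1\epsilon\sum_i|R_i|\,|a_i-a_i^*|+\sum_i1(|R_i|\le\epsilon).
$$
It follows that $\sum_i|a_i-a_i^*|=o_p(n)$.

By Lemma S1, the average of $\mu_0$ in each selected group has the same limit as under $a^*$. The stated bias now follows from (1) and (S5). Finally,
$$
\Pr\{W=1,\,g^*(X)<1\}=V<p.
$$
Since $g^*(X)$ has no atoms, $\Pr\{g^*(X)>1\}>0$.

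### S5.2 Part (b)

Let $h$ be a bounded function with $E\{h(X)g(X)\}=0$ for all $g\in\mathcal G$. Scale it so that $q=M(\pi+h)/(1-\pi)$ lies almost surely in a compact subinterval of $(0,1)$. Give each treated unit weight one, and give each control weight $q(X_i)+g_n(X_i)$, where $g_n\in\mathcal G$ solves
$$
\frac1{nM}\sum_i(1-W_i)g_n(X_i)g(X_i)=\frac1n\sum_i\Big\{W_i-\frac{(1-W_i)q(X_i)}M\Big\}g(X_i)\qquad\text{for all }g\in\mathcal G.
$$
The bilinear form on the left converges to a positive definite form. The right side converges to $-E\{h(X)g(X)\}=0$. Hence $g_n$ exists with probability tending to one, and $\|g_n\|_\infty=o_p(1)$. The weights then form a fractional matching $a$ of size $N_1$ with
$$
I_a(g)=0\ \text{ for all }g\in\mathcal G,\qquad I_a(\mu_0)/n\to-E\{h(X)\mu_0(X)\}.
$$

Consider the control weights in $[0,1]$ that have the same weighted sums of $\mu_0$ and of every $g\in\mathcal G$. Take a vertex of this polytope. It has at most $\dim\mathcal G+1$ fractional entries, and their sum is an integer. Round them while preserving that sum.

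The rounding changes the imbalances on $\mathcal B$ by $O(1)$. It changes the imbalance in $\mu_0$ by at most $C\max_i|\mu_0(X_i)|=o_p(n)$. With probability tending to one, the result is a $\delta_n$-balanced matching that keeps every treated unit, so it is optimal. By (1) and (S5), it satisfies
$$
\hat\tau\to\tau_{\rm ATT}-E\{h(X)\mu_0(X)\}/p\quad\text{in probability}. \tag{S7}
$$

Taking $h=0$ shows that every optimal matching keeps all treated units with probability tending to one. If $\mu_0$ agrees almost surely with a member of $\mathcal G$, then $I(\mu_0)/N=O(\delta_n)$. Consistency follows from (1) and (S5).

Otherwise, $\mu_0$ lies outside the closed subspace $\mathcal G$ of the integrable functions. The Hahn–Banach theorem provides a bounded $h$ that is orthogonal to $\mathcal G$ and has $E\{h(X)\mu_0(X)\}\ne0$. For this $h$, (S7) exhibits a sequence of optimal matchings along which the estimator is inconsistent. ∎
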